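\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\M{\overline{M}}
\def\NE{\overline{\mathrm{NE}}}
\def\RR{\mathbb{R}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\irr{\mathrm{irr}}

\begin{document}
\title{Extremal F-curves on $\M_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $g$ and $n$, which one-dimensional boundary strata of $\M_{g,n}$
span extremal rays of the Mori cone. This answers a question of Choi in dimension one.
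We also show that every facet of the F-nef cone contains a facet of the nef cone,
although the two cones are now known to differ in general.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We classify the F-curves, that is, the one-dimensional boundary strata of $\M_{g,n}$, which span extremal
rays of the Mori cone $\NE(\M_{g,n})$. An F-curve is extremal unless its class, suitably normalized, is the midpoint of
two other such classes, and all the exceptions come from four explicit relations; see Theorem \ref{T:main}.
For example, attach four fixed tails to a varying $4$-pointed rational curve. The resulting F-curve fails to be
extremal exactly when three of the tails are unmarked and have genera $a$, $a'$ and $a+a'$ with $a\neq a'$.
We also prove that each extremal F-curve cuts out a facet of the nef cone.

The extremality of boundary strata was studied by Chen and Coskun \cite{CC}. Blankers \cite{Bla} proved that in genus zero
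every stratum is extremal in its cone of effective cycles, and conjectured the same in all genera. Choi \cite{Choi2}
proved it for strata of rational tails type.
The work closest to ours is Choi's paper \cite{Choi1}, whose Theorems 1.3 and 1.4 decide
the matter for many F-curves. There the classification of extremal strata is posed as Question 12.4.
Part of the one-dimensional case is left as Conjecture 10.10, and it is noted that for F-curves of type 6,
the ones in the example above, not even a conjectural answer was available. Our theorem decides all the remaining F-curves.
We treat the six types together, but claim no novelty for the classification in types 1--4 or for the elementary relations
that rule out extremality. The main new content is the complete answer in types 5 and 6.

The F-conjecture would have reduced the problem to linear algebra. However, Alexeev \cite{Ale} has shown that
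F-curves do not generate the Mori cone in general. One therefore has to exclude decompositions of an F-curve into curves
about which nothing is known, and this requires many nef divisors. We obtain them in two steps:
\begin{enumerate}
\item We give an \emph{open} condition, called tameness, under which F-nef implies nef.
\item For every F-curve that is not excluded by the four relations, we write down a tame F-nef divisor that vanishes on it
and on few other F-curves.
\end{enumerate}
The first step is the induction over boundary strata of Gibney, Keel and Morrison \cite{GKM}. To check tameness
we write divisors as sums of boundary by means of weighted graphs, as in Fedorchuk's \cite[Lemma 2.1]{Fed}.
The idea that F-nef implies nef for divisors whose coefficients are close to one another goes back to
Keel and McKernan \cite{KM} and to Farkas and Gibney \cite{FG}.

We do not address Choi's question for strata of dimension two or more.

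\subsection{Notation}

The ground field is algebraically closed of characteristic different from $2$, and $3g-3+n\geq 2$.

Let $\Lambda$ be the set of pairs $x=(i,I)$ with $0\leq i\leq g$ and $I\subset [n]=\{1,\dots,n\}$.
We call $g(x):=i$ the \emph{genus} of $x$, and say that $x$ is \emph{unmarked} if $I=\emptyset$.
An unmarked element $(a,\emptyset)$ is written simply as $a$. The sum $(i,I)+(j,J)=(i+j,I\cup J)$ is defined when $i+j\leq g$ and
$I\cap J=\emptyset$. We write $x\leq y$ if $y=x+u$ for some $u\in \Lambda$. Set $\tau=(g,[n])$ and $\bar x=\tau-x$.
A \emph{decomposition} of length $k$ is a sequence $\x=(x_1,\dots,x_k)$ of nonzero elements, its \emph{parts}, with sum $\tau$.
For $I\subset [k]$ we put $x_I=\sum_{i\in I}x_i$.

For $x\neq 0,\tau$, the unordered pair $[x]=\{x,\bar x\}$ is called a \emph{split}. It indexes a boundary class
$\delta_{[x]}$ on the moduli stack, with the convention $\delta_{[(0,\{i\})]}=-\psi_i$. Given $\alpha,\beta\in\RR$ and a
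real function $b$ on the set of splits, we write $b(x)=b([x])$ and
\[
D(\alpha,\beta,b)=\alpha\lambda-\beta\delta_{\irr}-\sum_{[x]} b(x)\delta_{[x]}.
\]
Every class in $N^1(\M_{g,n})_\RR$ has this form \cite{AC,Mor}. Hence a curve class is determined by its
degree on $D(\alpha,\beta,b)$, viewed as a linear form in $(\alpha,\beta,b)$. By \cite[Theorems 2.1 and 2.2]{GKM},
the classes of F-curves are, up to positive multiples, the following \emph{F-classes}:
\begin{align*}
F_1&=\alpha-12\beta+[1], && g\geq 1,\\
F_2&=\beta, && g\geq 3,\\
F_3(x)&=[x], && x\neq 0,\ g(x)\leq g-2,\\
F_4(x)&=2\beta-[x], && 1\leq g(x)\leq g-1,\\
F_5(x,y;z)&=[x]+[y]-[z], && g(z)\geq 1,\\
F_6(x_1,x_2,x_3,x_4)&=\sum_{i=1}^4 [x_i]-\sum_{i=2}^4[x_1+x_i].
\end{align*}
Here $[x]$ stands for the linear form $b\mapsto b(x)$, the sequences $(x,y,z)$ and $(x_1,\dots,x_4)$ are decompositions, and
the subscript is the \emph{type}. If $F$ has type 3, 5 or 6, we write $b(F)$ for its degree on $D(\alpha,\beta,b)$.
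The F-classes span the \emph{F-cone}, and a divisor is \emph{F-nef} if it is non-negative on all of them.
The ample class $\kappa=D(12,1,1)$ of \cite{Cor} has degree one on every F-class.

\section{Tame functions and facets of the nef cone}

On $\M_{0,k}$, let $\Delta_{I,J}$ be the boundary divisor of an unordered partition $I\sqcup J=[k]$ with $|I|,|J|\geq 2$,
and let $\Delta$ be the sum of these divisors. For real divisor classes on $\M_{0,k}$, we write $D\geq D'$ if $D-D'$ is
a combination of the $\Delta_{I,J}$ with non-negative coefficients, and $D>D'$ if all the coefficients can be taken positive.
The boundary divisors span the Picard group, so $D>0$ is an open condition.

\begin{definition}
For a function $b$ on splits and a decomposition $\x$ of length $k\geq 3$, consider the following class on $\M_{0,k}$:
\[
D_\x(b)=\sum_{i=1}^k b(x_i)\psi_i-\sum_{I,J} b(x_I)\Delta_{I,J}.
\]
We call $b$ \emph{tame} if $D_\x(b)>0$ for every decomposition of length $k\geq 8$.
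\end{definition}

There are finitely many decompositions, so the tame functions form an open cone.

\begin{lemma}[Nefness criterion]\label{L:nef}
If $D=D(\alpha,\beta,b)$ is F-nef and $b$ is tame, then $D$ is nef.
\end{lemma}
\begin{proof}
The hypotheses define a relatively open subset of a rational polyhedral cone, so we may assume that $(\alpha,\beta,b)$ is rational.
The degree of $D_\x(b)$ on an F-curve of $\M_{0,k}$ is the value of $b$ on an F-class of type 6. Thus $D_\x(b)$ is F-nef.
For $k\leq 7$, every F-nef divisor on $\M_{0,k}$ is a non-negative combination of boundary divisors \cite{FG,Lar}.
Together with tameness, this gives $D_\x(b)\geq 0$ for all $\x$.

We show by induction on $k$ that $D_\x(b)$ is nef. It has non-negative degree on every curve not contained in the boundary.
Its restriction to $\Delta_{I,J}\simeq \M_{0,|I|+1}\times \M_{0,|J|+1}$ is the sum of the pullbacks of the classes attached
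to the shorter decompositions $((x_i)_{i\in I},x_J)$ and $((x_j)_{j\in J},x_I)$, and these are nef by induction.

Now let $\x$ consist of $g$ copies of $1$ and the $n$ elements $(0,\{i\})$. Then $D_\x(b)$ is the pullback of $D$ under the map
$\M_{0,g+n}\to\M_{g,n}$ that attaches a fixed tail of genus one at each of the first $g$ points.
By \cite[Theorem 0.3]{GKM}, an F-nef divisor on $\M_{g,n}$ is nef as soon as this pullback is nef.
(There is no condition if $g+n\leq 3$.)
\end{proof}

\begin{definition}
An F-nef divisor $D=D(\alpha,\beta,b)$ is a \emph{certificate} for an F-class $F$ if $b$ is tame, $D\cdot F=0$, and $F$ is
not a convex combination of the other F-classes on which $D$ vanishes.
\end{definition}

For any $b$, we can take first $\beta$ and then $\alpha$ so large that $D(\alpha,\beta,b)$ is positive on the F-classes of
types 1, 2 and 4. So when $F$ has type 3, 5 or 6, we specify a certificate by giving $b$ alone, and we test it only on these three types.

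\begin{lemma}[Extremality criterion]\label{L:extremal}
If an F-class $F$ has a certificate, then the nef cone contains a nonempty open subset of the hyperplane $F^\perp$,
and $F$ spans an extremal ray of $\NE(\M_{g,n})$.
\end{lemma}
\begin{proof}
Let $D$ be a certificate. Any expression of $F$ as a positive combination of F-classes involves only classes on which $D$ vanishes.
It is a convex combination, because $\kappa$ has degree one on each class. Hence $F$ spans an extremal ray of the F-cone.
This cone is pointed and polyhedral, so the F-nef divisors in $F^\perp$ form a convex cone $\Phi$ with nonempty interior in $F^\perp$.
By Lemma \ref{L:nef} and the openness of tameness, a neighborhood of $D$ in $\Phi$ consists of nef divisors.
This proves the first claim.

If $F=\gamma_1+\gamma_2$ with $\gamma_i\in\NE(\M_{g,n})$, then $\gamma_i$ has degree zero on every nef divisor in $F^\perp$.
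These divisors span $F^\perp$, so $\gamma_i$ is proportional to $F$.
\end{proof}

To verify tameness, we use the following identity from \cite[Lemma 2.1]{Fed}. Put a real weight $w_{ij}$ on each edge of
the complete graph on $[k]$. The corresponding combination of the relations $\psi_i+\psi_j=\sum_{i\in I,\,j\in J}\Delta_{I,J}$ is
\begin{equation}\label{E:graph}
\sum_{i=1}^k\Bigl(\sum_{j\neq i}w_{ij}\Bigr)\psi_i=\sum_{I,J}\Bigl(\sum_{i\in I,\,j\in J}w_{ij}\Bigr)\Delta_{I,J}.
\end{equation}
A triangle with weights $w_{ip}=w_{iq}=-w_{pq}=1/2$ gives
\begin{equation}\label{E:triangle}
\psi_i=\sum_{i\in I;\ p,q\in J}\Delta_{I,J},
\end{equation}
so that $\psi_i\geq 0$. Equal weights on the edges inside a set $S\subset[k]$ with $|S|\geq 2$ give
\begin{equation}\label{E:uniform}
\sum_{i\in S}\psi_i=\sum_{I,J}\frac{|I\cap S|\,|J\cap S|}{|S|-1}\Delta_{I,J}.
\end{equation}

\begin{lemma}\label{L:ratio}
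Every function $b$ with $6\leq b\leq 10$ is tame. In particular, positive constant functions are tame.
\end{lemma}
\begin{proof}
We have $D_\x(b)\geq 6\sum_i\psi_i-10\Delta$. Apply \eqref{E:uniform} with $S=[k]$, and note that for $k\geq 8$
\[
\frac{6|I||J|}{k-1}\geq \frac{12(k-2)}{k-1}\geq\frac{72}{7}>10. \qedhere
\]
\end{proof}

\begin{lemma}\label{L:subset}
Let $k\geq 8$ and $S\subset [k]$. Let $A_S$ be the sum of those $\Delta_{I,J}$ for which $I$ or $J$ is contained in $S$.
Let $B_S$ be the sum of those for which $I$ or $J$ has exactly one element outside $S$. Set $E_S=\sum_{i\in S}\psi_i-A_S$. Then:
\begin{enumerate}
\item $E_S\geq 0$.
\item If at least two indices lie outside $S$, then $3E_S\geq B_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=k-|S|$. If $m\leq 1$, then both sides of every partition meet $S$. All coefficients in \eqref{E:uniform} are then at
least $1$, which gives (1).

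Suppose $m\geq 2$. It is enough to prove (2). Note that $A_S$ and $B_S$ have no common component.
Average \eqref{E:triangle} over the pairs $\{p,q\}$ outside $S$, and sum over $i\in S$. This writes $\sum_{i\in S}\psi_i$ as a
non-negative combination of boundary divisors. The coefficient of $\Delta_{I,J}$ is at least $|I|\geq 2$ if $I\subset S$, and at least
$(m-2)/m$ if $I$ has exactly one element outside $S$. For $m\geq 3$ we are done.

For $m=2$, take the mean of this expression and
\eqref{E:uniform}. Each component of $A_S$ keeps a coefficient of at least $1$. Each component of $B_S$ gets at least $1/2$, because both
sides of its partition meet $S$.
\end{proof}

\section{The classification}

\begin{theorem}\label{T:main}
Call an F-class \emph{extremal} if it spans an extremal ray of $\NE(\M_{g,n})$.
\begin{enumerate}
\item[(a)] The classes $F_1$ and $F_4(x)$ are extremal. The class $F_2$ is not.
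\item[(b)] $F_3(x)$ is extremal if and only if $x=(g-2,[n])$ and either $g\leq 3$ or $(g,n)=(4,0)$.
\item[(c)] We have $F_5(x,z;z)=F_3(x)$. If $z\notin\{x,y\}$, then $F_5(x,y;z)$ is extremal if and only if neither $x$ nor $y$ is
an unmarked element of genus less than $g(z)$.
\item[(d)] $F_6(x_1,x_2,x_3,x_4)$ is extremal if and only if no three of its parts are of the form $a$, $a'$, $a+a'$ with $a\neq a'$ unmarked.
\end{enumerate}
If $F$ is extremal, then $F^\perp$ meets the nef cone in a face of codimension one. Consequently, every facet of
the F-nef cone contains a facet of the nef cone.
\end{theorem}

\begin{example}
Let $n=0$ and $g\geq 5$. Besides $F_1$ and the classes of type 4, the extremal F-classes are the $F_5(x,y;z)$ with $x,y>z$, and
the classes of those partitions of $g$ into four parts in which no part is the sum of two unequal parts.
For $g=7$, these are
\[
F_5(2,4;1),\quad F_5(3,3;1),\quad F_6(1,1,1,4),\quad F_6(1,2,2,2).
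\]
The remaining class of type 6, namely $F_6(1,1,2,3)$, is the midpoint of the last two.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first write each class that is claimed not to be extremal as the midpoint of two distinct F-classes.
Distinct F-classes are not proportional, since $\kappa$ has degree one on both.

In type 2, we have
\begin{equation}
2F_2=F_3(1)+F_4(1).
\end{equation}

In type 3, suppose that $\bar x\neq 2$. Then $\bar x=1+z$ with $g(z)\geq 1$ and $z\neq 1$, and
\begin{equation}\label{E:rel3}
2F_3(x)=F_5(x,1;z)+F_5(x,z;1).
\end{equation}
The summands are distinct because $[1]\neq[z]$. If $\bar x=2$, $g\geq 4$ and $(g,n)\neq(4,0)$, then $F_3(x)=F_3(2)$, and
\eqref{E:rel3} applies to $F_3(2)$.

In type 5, suppose that $x$ is unmarked and $g(x)<g(z)$. Then $u=z-x$ has positive genus, and
\begin{equation}
2F_5(x,y;z)=F_6(x,x,y,u)+F_5(2x,y;u).
\end{equation}
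If the summands were equal, we would have $[2x]+[z]=[x]+[u]$. Since $[x]\neq[z]$, this would force $[x]=[2x]$ and $[z]=[u]$.
These say that $y+z=2x$ and $z=2x+y$, which is impossible for $y\neq 0$.

In type 6, for unmarked $a<a'$ we have
\begin{equation}
2F_6(a,a',a+a',e)=F_6(2a,a',a',e)+F_6(a,a,2a',e).
\end{equation}
Half the difference of the summands is
\[
[2a]+[a']+[a+2a']-[a]-[2a']-[2a+a'].
\]
Each $u\in\{2a,a',a+2a'\}$ satisfies $u\neq a$ and $a+u\leq 2a+2a'<\tau$, so that $[u]\neq[a]$. Hence the difference is nonzero.

Every other F-class has a certificate. For $F_1$, take $D(11,1,1)$. For $F_4(x)$, take $b(x)=7$, $b=6$ on the other
splits, $\beta=7/2$ and $\alpha=42$. In both cases $b$ is tame by Lemma \ref{L:ratio}, and the divisor is positive on all other F-classes.
Certificates in types 6, 5 and 3 are constructed in Propositions \ref{P:six}, \ref{P:five} and \ref{P:three} below.
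Lemma \ref{L:extremal} now gives (a)--(d) and the statement about $F^\perp$.

Finally, a facet of the F-nef cone is cut out by an F-class
that is extremal in the F-cone. Such a class is not one of the midpoints above, so it has a certificate.
\end{proof}

\section{F-curves of type 6}

\begin{prop}\label{P:six}
Let $F=F_6(x_1,x_2,x_3,x_4)$ satisfy the condition in Theorem \ref{T:main}(d). Then $F$ has a certificate with $6\leq b\leq 10$.
\end{prop}
\begin{proof}
Any $b$ with $6\leq b\leq 10$ is tame by Lemma \ref{L:ratio}, and is positive on the classes of types 3 and 5. So only type 6 has to be tested.

If one part is the sum of two others, then all three are unmarked, because different parts share no markings.
By hypothesis, the decomposition is then $(a,a,2a,e)$ up to order, with $e\neq 3a$. This leaves three cases.

\emph{Case 1: No part is the sum of two others.}
Then the splits $[x_i]$ are different from the splits $[x_i+x_j]$. Let $b=6$ on the splits $[x_i]$, and $b=8$ on all others.
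Then $b(F)=0$, and $b$ is non-negative on every class of type 6. It vanishes exactly when it equals $6$ on the
four positive terms and $8$ on the three negative terms.

Suppose that $F$ is a convex combination, with positive coefficients, of classes $F_6(\y)$ on which $b$ vanishes.
We show that each $\y$ is a permutation of $\x$. Positive and negative terms have different values of $b$, so they cannot cancel.
Thus the multiset of positive terms of $F$ is the weighted average of those of the $F_6(\y)$, and the same holds for the negative terms.

For the rest of this case, we regard the elements of $\Lambda$ as real numbers through the injective additive map
$(i,I)\mapsto i+\sum_{j\in I}2^{-j}$. We list the parts of a decomposition in non-decreasing order, and represent a split by its smaller member.
The positive terms of $F_6(\y)$ are then
\[
y_1,\quad y_2,\quad y_3,\quad \min(y_4,\tau-y_4),
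\]
and their sum is $s(\y)=\min(\tau,\,2\tau-2y_4)$. The average of the numbers $s(\y)$ is $s(\x)$.

We claim that the multiset of \emph{parts} of $\x$ is the average of the multisets of parts of the $\y$.
If $x_4\leq \tau/2$, then $s(\x)=\tau$ is as large as possible. So $y_4\leq\tau/2$ for every $\y$, and the claim follows.
If $x_4>\tau/2$, put $\sigma=x_1+x_2+x_3<\tau/2$. The negative terms of $F$ are all less than $\sigma$. The number $y_1+y_3\leq\tau/2$ is
one of them, so $y_3<\sigma$. Therefore $\sigma$ occurs at most once among the positive terms of $F_6(\y)$. It occurs once on average, hence
exactly once for each $\y$. This leaves two options: $y_4=\sigma$ and $s(\y)=\tau$, or $y_4=x_4$ and $s(\y)=2\sigma$.
Since $s(\x)=2\sigma<\tau$, only the second occurs, and the claim follows again.

In particular, every $y_i$ is a part of $\x$. Comparing negative terms, we also see that every sum of two parts of $\y$ is a sum of two parts of $\x$.
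If $x_1<x_2$, then $2x_1$ is not such a sum. So $x_1$ occurs at most once in each $\y$, and by the claim exactly once.
Likewise, if $x_3<x_4$, then $x_4$ occurs exactly once in each $\y$. Delete these non-repeated extreme values, if there are any, from both $\x$ and $\y$.
What remains are two multisets with values in $\{x_2,x_3\}$, of the same size and with the same sum. They are equal, so $\y=\x$.

\emph{Case 2: $\x=(a,a,2a,e)$ with $e\neq a,3a$.}
Here $\tau=4a+e$ and
\[
F=2[a]+[e]-2[3a].
\]
The splits $[a]$, $[e]$, $[3a]$ are distinct, and $[2a]\neq [3a]$. Let
$b(a)=6$, $b(e)=8$, $b(3a)=10$, and $b=9$ on all other splits. Then $b(F)=0$.

Consider a class $F'=F_6(\y)$. If $b=6$ on at most one part of $\y$, then
\[
b(F')\geq 6+3\cdot 8-3\cdot 10=0,
\]
and equality forces $F'=[a]+3[e]-3[3a]$. Otherwise two parts lie in $\{a,\bar a\}$. Since $\bar a=3a+e$, both are equal to $a$.
Thus $\y=(a,a,u,u')$ with $u+u'=2a+e$.
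\begin{itemize}
\item If $u$ or $u'$ lies in $\{2a,e\}$, then $F'=F$.
\item If $u$ or $u'$ equals $a$, then $F'=3[a]+[3a]-3[2a]$, and $b(F')\geq 28-27>0$.
\item Otherwise $b(u),b(u')\geq 8$, and $b\leq 9$ on $[2a]$, $[a+u]$ and $[a+u']$. Again $b(F')\geq 28-27>0$.
\end{itemize}
So $b$ is non-negative on type 6 and vanishes on at most one class other than $F$. Hence it is a certificate.

\emph{Case 3: $\x=(a,a,a,2a)$.}
Here $F=3[a]-2[2a]$. Let $b(a)=6$, and $b=9$ on all other splits, so that $b(F)=0$. If $b=6$ on three parts of $\y$, then these
parts equal $a$ and $F_6(\y)=F$. Otherwise $b(F_6(\y))\geq 30-27>0$.
\end{proof}

\begin{corollary}
In characteristic zero, every extremal F-class $F$ of type 6 is contractible: there is a morphism from $\M_{g,n}$ to a projective variety
that contracts exactly the curves with class in $\RR_{>0}F$.
\end{corollary}
\begin{proof}
Multiply the function of Proposition \ref{P:six} by $2/11$, and take $\beta=3/2$ and $\alpha=19$. This is a certificate for $F$ with
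\[
1<b<2,\qquad 1<\beta<2,\qquad \alpha>13.
\]
By the proof of Lemma \ref{L:extremal}, we can perturb it to a rational divisor $D$ that satisfies the same inequalities and lies in the relative
interior of the facet of the nef cone cut out by $F$. Then $D$ is nef, and $\NE(\M_{g,n})\cap D^\perp=\RR_{\geq 0}F$.

The canonical class of the moduli stack is $K=13\lambda-2\delta+\sum_i\psi_i$, where $\delta$ is the total boundary.
For small rational $\epsilon>0$, we therefore have
$D-\epsilon\kappa=K+B+N$. Here $B$ is a combination of boundary divisors with coefficients in $(0,1)$, and $N$ is a non-negative combination of
the nef classes $\lambda$ and $\psi_i$. The class $K+B$ is the log canonical class of a klt pair on the coarse moduli space \cite[Appendix A]{HH},
and $D-(K+B)$ is ample. By the base point free theorem \cite[Theorem 3.3]{KoM}, $D$ is semiample.
\end{proof}

\section{F-curves of types 5 and 3}

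A function with $6\leq b\leq 10$ cannot vanish on a class of type 5 or 3. In type 5 we use Lemma \ref{L:subset} instead.

\begin{prop}\label{P:five}
Let $F=F_5(x,y;z)$ with $z\notin\{x,y\}$. Suppose that neither $x$ nor $y$ is an unmarked element of genus less than $g(z)$.
Then $F$ has a certificate.
\end{prop}
\begin{proof}
Write $z=v+w$, where $v$ is unmarked and $g(w)=0$. Define
\[
\cW=\{u : 0\neq u\leq w\},\qquad
\cS=\begin{cases}\{u: 0\neq u\leq z\} & \text{if } w=0,\\
\{u: 0\neq u\leq z,\ u\neq v\} & \text{if } w\neq 0.\end{cases}
\]
Since $g(v)\geq 1$, we have $v\notin\cW$ and $\cW\subset\cS$. We record two properties:
\begin{enumerate}
\item[(P1)] If a sum of nonzero elements lies in $\cW$, then so does each summand. If it lies in $\cS$, then either each summand lies in $\cS$,
or one summand is $v$ and the others lie in $\cW$.
\item[(P2)] A decomposition with a part equal to $v$ has at least two parts outside $\cW$.
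\end{enumerate}
The first is immediate. The second holds because otherwise $\tau\leq v+w=z$.

Let $\chi_\cS$ equal $1$ on the splits that have a member in $\cS$, and $0$ on the others. Define $\chi_\cW$ in the same way. We show that
\[
b=1+\chi_\cS+3\chi_\cW
\]
is a certificate for $F$. Its values lie in $\{1,2,5\}$.

\emph{Step 1: $b(F)=0$.}
Suppose $x\leq z$. Then $x$ is unmarked, since $x$ and $z$ share no markings. The hypotheses then give $x=v$ and $w\neq 0$.
So in all cases $x\notin\cS$. Also $\bar x=y+z\notin\cS$. Hence $b(x)=1$, and likewise $b(y)=1$. We have $z\in\cS$, while neither $z$ nor $\bar z=x+y$
lies in $\cW$. Hence $b(z)=2$.

\emph{Step 2: $b$ is positive on types 3 and 6, and non-negative on type 5.}
Type 3 is clear. Consider $F'=F_5(x',y';z')$. If $b(z')=5$, then $x'+y'\in\cW$, because $z'$ has positive genus. In this case $b(F')=5$ by (P1).
Otherwise $b(z')\leq 2$, so $b(F')\geq 0$, with equality exactly when
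\begin{equation}\label{E:zero}
b(x')=b(y')=1,\qquad b(z')=2.
\end{equation}

Next consider $F'=F_6(\y)$. Observe that $r\leq 3$ pairs of indices, taken from different partitions of $\{1,2,3,4\}$ into two pairs,
together contain at least $r$ indices. By (P1), this gives $\chi_\cW(F')\geq 0$. It also gives $\chi_\cS(F')\geq 0$, unless
one part of $\y$ is $v$ and another lies in $\cW$. In that case (P2) shows that exactly one or two parts lie in $\cW$.
Then $\chi_\cW(F')\geq 1$, while $\chi_\cS(F')\geq -3$. In all cases $b(F')\geq 1$.

\emph{Step 3: $b$ is tame.}
Let $\y$ be a decomposition of length $k\geq 8$. Put $S=\{i: y_i\in\cS\}$ and $W=\{i: y_i\in \cW\}$.
In the notation of Lemma \ref{L:subset}, property (P1) and the inequalities $\psi_i\geq 0$ give
\[
D_\y(\chi_\cW)\geq E_W,\qquad
D_\y(\chi_\cS)\geq\begin{cases}E_S & \text{if no part of $\y$ equals $v$},\\ E_S-B_W & \text{otherwise}.\end{cases}
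\]
We have $E_S\geq 0$ and $E_W\geq 0$ by Lemma \ref{L:subset}(1). In the second case, $3E_W\geq B_W$ by (P2) and Lemma \ref{L:subset}(2).
Therefore $D_\y(b)\geq D_\y(1)>0$.

\emph{Step 4: $F$ is not a convex combination of other F-classes on which $b$ vanishes.}
Suppose that it is. By Step 2, all classes in the combination have type 5 and satisfy \eqref{E:zero}, so their positive and negative terms cannot cancel.
Hence each of them is $2[x]-[z]$ or $2[y]-[z]$. It follows that $x\neq y$ and that both classes occur.

Write $2[x]-[z]=F_5(x',y';z')$. Then $z'\in\{z,x+y\}$ and $x',y'\in\{x,\bar x\}$. Moreover $x'=y'$, because $x'+y'\neq\tau$.
If $x'=x$, then the equation $2x+z'=x+y+z$ gives $x=y$ or $z=2x$. The first is excluded, and the second contradicts the hypothesis on $x$.
So $x'=\bar x=y+z$, and then $x=y+z+z'>y$. The same argument applied to $2[y]-[z]$ gives $y>x$, a contradiction.
\end{proof}

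It remains to treat the class $[2]$ from Theorem \ref{T:main}(b). We perturb $\kappa+\delta_{[2]}$, a divisor of the kind
used by Choi in \cite{Choi1,Choi2}.

\begin{prop}\label{P:three}
Suppose that $g\in\{2,3\}$ and $n\geq 1$, or that $g\in\{3,4\}$ and $n=0$. Then the F-class $[2]$ has a certificate.
\end{prop}
\begin{proof}
If $n=0$, then tameness is vacuous. For $g=3$, the only class of type 3, 5 or 6 is $[1]=[2]$, and we take $b=0$. For $g=4$, these classes
are $[1]$, $[2]$, $2[1]-[2]$ and $4[1]-3[2]$, and we take $b(1)=1$, $b(2)=0$.

Now let $g\in\{2,3\}$ and $n\geq 1$. Put $\rho=\bar 2=(g-2,[n])$ and $\|(i,I)\|=(n+1)i+|I|$.
Let $\chi$ be the indicator function of the split $[2]$. Define $c(u)=-\|u\|$ for $0<u<\rho$, and $c=0$ on all other splits.
This is well defined, because for such $u$ we have $g(\bar u)\geq 2>g(\rho)$. Note that $c(2)=0$, and that $[2+u]=[\rho-u]$ gives
\begin{equation}\label{E:c}
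c(u)-c(2+u)=\|\rho\|-2\|u\| \qquad\text{for } 0<u<\rho.
\end{equation}
We show that $b=1-\chi+\epsilon c$ is a certificate for all small $\epsilon>0$. Clearly $b(2)=0$.

A decomposition of length at least $3$ has at most one part in $\{2,\rho\}$, and the only one containing $\rho$ is $(\rho,1,1)$.
So $1-\chi$ is non-negative on types 3, 5 and 6. Apart from $[2]$, it can vanish only on classes of the form
$F_5(2,u;\rho-u)$ or $F_6(2,u_1,u_2,u_3)$. In the first case $g=3$ and $g(u)=0$, so by \eqref{E:c} the value of $c$ is $2n+1-2\|u\|>0$.
In the second case the value of $c$ is $\|\rho\|>0$. Thus for small $\epsilon$, the function $b$ is positive on all classes of types 3, 5 and 6 other than $[2]$.

To prove tameness, let $\x$ be a decomposition of length $k\geq 8$. If no part equals $2$, then $D_\x(1-\chi)\geq D_\x(1)>0$, and so
$D_\x(b)>0$ for small $\epsilon$.

Suppose that $x_1=2$. Then
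\[
D_\x(1-\chi)=\sum_{j\geq 2}\psi_j-\Delta.
\]
Let $\Delta_{1j}$ denote the boundary divisor with $I=\{1,j\}$. By \eqref{E:uniform} with $S=\{2,\dots,k\}$, this class is a combination of
boundary divisors in which the $\Delta_{1j}$ have coefficient zero and all others have positive coefficient.
It is therefore enough to write $D_\x(c)$ as a combination of boundary divisors in which every $\Delta_{1j}$ has positive coefficient. Set
\[
w_{1j}=\frac{\|\rho\|}{k-1}-\|x_j\|\qquad (2\leq j\leq k).
\]
These weights sum to $0=c(x_1)$. By adding multiples of the triangles used in \eqref{E:triangle}, we can choose the weights on the edges inside
$\{2,\dots,k\}$ so that the weights at each vertex $j\geq 2$ sum to $c(x_j)$. Then \eqref{E:graph} expresses $D_\x(c)$ in terms of boundary
divisors. By \eqref{E:c}, the coefficient of $\Delta_{1j}$ is
\[
c(x_j)-2w_{1j}-c(2+x_j)=\frac{k-3}{k-1}\,\|\rho\|>0. \qedhere
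\]
\end{proof}

\begin{thebibliography}{GKM02}

\bibitem[AC98]{AC}
E.~Arbarello and M.~Cornalba,
\emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry},
Publ. Math. IH\'ES \textbf{88} (1998), 97--127.

\bibitem[Ale26]{Ale}
V.~Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem[Bla22]{Bla}
V.~Blankers, \emph{Extremality of rational tails boundary strata in $\overline{\mathcal M}_{g,n}$}, arXiv:2002.12403.

\bibitem[CC15]{CC}
D.~Chen and I.~Coskun, \emph{Extremal higher codimension cycles on moduli spaces of curves}, arXiv:1407.3450.

\bibitem[Cho25]{Choi1}
D.~Choi, \emph{Extremal effective curves and non-semiample line bundles on $\overline{\mathrm M}_{g,n}$}, arXiv:2511.02019.

\bibitem[Cho26]{Choi2}
D.~Choi, \emph{Extremal effective cycles and nef line bundles on $\overline{\mathrm M}_{g,n}$}, arXiv:2606.25576.

\bibitem[Cor93]{Cor}
M.~Cornalba, \emph{On the projectivity of the moduli spaces of curves},
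J. Reine Angew. Math. \textbf{443} (1993), 11--20.

\bibitem[Fed13]{Fed}
M.~Fedorchuk, \emph{New nef divisors on $\M_{0,n}$}, arXiv:1308.5993.

\bibitem[FG03]{FG}
G.~Farkas and A.~Gibney, \emph{The Mori cones of moduli spaces of pointed curves of small genus},
Trans. Amer. Math. Soc. \textbf{355} (2003), 1183--1199.

\bibitem[GKM02]{GKM}
A.~Gibney, S.~Keel, and I.~Morrison, \emph{Towards the ample cone of $\M_{g,n}$},
J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem[HH09]{HH}
B.~Hassett and D.~Hyeon, \emph{Log canonical models for the moduli space of curves: the first divisorial contraction},
Trans. Amer. Math. Soc. \textbf{361} (2009), 4471--4489.

\bibitem[KM98]{KoM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KM13]{KM}
S.~Keel and J.~McKernan, \emph{Contractible extremal rays on $\M_{0,n}$},
Handbook of Moduli, Vol.~II, International Press, 2013, 115--130.

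\bibitem[Lar12]{Lar}
P.~Larsen, \emph{Fulton's conjecture for $\M_{0,7}$}, J. London Math. Soc. \textbf{85} (2012), 1--21.

\bibitem[Mor01]{Mor}
A.~Moriwaki, \emph{The $\mathbb{Q}$-Picard group of the moduli space of curves in positive characteristic},
Internat. J. Math. \textbf{12} (2001), 519--534.

\end{thebibliography}
\end{document}
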